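\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,titlesec}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{sharp}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\ch}{\operatorname{ch}}

\title{\sffamily\bfseries TOPOLOGICAL THETA SERIES OF\\ EVEN UNIMODULAR LATTICES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
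\maketitle

\begin{abstract}
A positive definite even unimodular lattice $L$ of rank $n$ defines a class
$\theta_L\in\pi_{-2n}\TMF$ refining its theta series. We determine all linear
relations among these classes, in every rank.
(i) If $n\not\equiv16\pmod{72}$, they are the relations among the classical theta series.
(ii) If $n\equiv16\pmod{72}$, there is exactly one further condition, a congruence
modulo $9$ for the theta series of sublattices of index $3$.
In particular, $\theta_L$ distinguishes the isospectral lattices $E_8\oplus E_8$ and
$D_{16}^+$, and the difference of their classes generates the torsion subgroup of
$\pi_{-32}\TMF$. The proofs use no conjecture about field theories.
\end{abstract}

\setcounter{section}{-1}
\titleformat{\section}[block]{\large\sffamily\filcenter\bfseries}{}{.5em}{}
\section{INTRODUCTION}

{\bf Background.}
Let $L$ be a positive definite even unimodular lattice of rank $n$. Its theta series
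$\Theta_L=\sum_{\lambda\in L}q^{(\lambda,\lambda)/2}$ is a modular form of weight $n/2$.
Hopkins observed that a congruence of Borcherds forces $\Theta_L$ to come from a
topological modular form, and raised the problem of producing such refinements
directly from the lattice.~\cite{Bor,Hop}
The conjecture of Segal, Stolz and Teichner also predicts a refinement: the chiral
conformal field theory of $L$ should have a class in $\pi_{-2n}\TMF$ with modular form
$\Theta_L/\Delta^{n/8}$.~\cite{ST}
Gukov, Krushkal, Meier and Pei attached a class in $\pi_*\TMF$ to every unimodular
form, using line bundles on powers of the spectral elliptic curve, and conjectured
that it generalizes the theta series.~\cite{GKMP}
We call this class the \emph{topological theta series} $\theta_L$.

A class in $\pi_*\TMF$ is determined by its modular form only up to torsion, and there
is torsion in degree $-2n$ for infinitely many $n$. The problem is therefore to find
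what $\theta_L$ knows about $L$ beyond $\Theta_L$. The first test is Milnor's pair
$E_8\oplus E_8$ and $D_{16}^+$, which have the same theta series.~\cite{Mil}
From a computation in heterotic string theory, Tachikawa and Zhang concluded that the
classes of the two field theories should differ by an element of order $3$.~\cite{TZ}
Zhang has recently computed the torsion classes of many theories of central charge at
most $24$.~\cite{Zha}
These conclusions assume the Segal--Stolz--Teichner conjecture or an equivariant
form of it, and they concern small ranks.

\vspace{0.1in}\noindent
{\bf Goal and results.}
We solve the problem for all positive definite even unimodular lattices.
Write $\CT$ for the constant term of a Laurent series in $q$.
If $n\equiv16\pmod{72}$, choose $v\in L$ with $(v,v)\equiv1\pmod3$ and put
\[
L_v=\{\lambda\in L:(\lambda,v)\equiv0\bmod3\},\qquad
\rho(L)=\CT\big(\Theta_{L_v}/\Delta^{(n+8)/24}\big)\in\Z/9 .
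\]

\begin{thmA}
The residue $\rho(L)$ does not depend on $v$. For positive definite even unimodular
lattices $L_i$ of rank $n$ and integers $c_i$, we have $\sum c_i\theta_{L_i}=0$ if and
only if $\sum c_i\Theta_{L_i}=0$ and, in case $n\equiv16\pmod{72}$, also
$\sum c_i\rho(L_i)=0$.
\end{thmA}

\begin{thmB}
For every $n\equiv16\pmod{72}$, some integral combination of the classes $\theta_L$ of
rank $n$ has order $3$. For $n=16$, the class
$\theta_{D_{16}^+}-\theta_{E_8\oplus E_8}$ generates the torsion subgroup $\Z/3$ of
$\pi_{-32}\TMF$.
\end{thmB}

Thus the condition on $\rho$ cannot be dropped in any of the exceptional ranks. On the
other hand, the $2$-torsion of $\pi_{-2n}\TMF$, which is nonzero for
$n\equiv32,56,80\pmod{96}$, never occurs in a combination of the $\theta_L$.

Chapter 1 is preparatory. After listing the facts about $\TMF$ that we use (\S1.1), we
give a self-contained version of the construction of \cite{GKMP} (\S1.2), and identify
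the underlying Jacobi form with the classical theta function (\S1.3).
Chapter 2 treats the torsion. The theorems are stated in \S2.1.
The prime $2$ is handled in \S2.2 by isogenies of odd degree, and the prime $3$ in
\S2.3 by Taylor expansion to fourth order. The proofs are completed in \S2.4.
A spectral theorem of the cube, needed in \S1.2, is proved in the appendix.

\titleformat{\section}[block]{\large\sffamily\filcenter\bfseries}{CHAPTER \thesection:}{.5em}{}
\titleformat{\subsection}[block]{\large\sffamily\bfseries}{\thesubsection.}{.5em}{}

\section{LATTICES AND TOPOLOGICAL MODULAR FORMS}

\subsection{Facts about $\TMF$}

Let $\cM$ be the moduli stack of smooth elliptic curves and $\cO$ its even periodic
sheaf of $E_\infty$-rings, so that $\pi_{2k}\cO=\omega^k$ and $\TMF=\Gamma(\cM,\cO)$.
Let $\MF_k=H^0(\cM,\omega^k)$ be the group of weakly holomorphic integral modular forms
of weight $k$. The Eisenstein series $E_2,E_4,E_6$ have constant term $1$, and
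$j=E_4^3/\Delta$. We use the following results.
\begin{itemize}
\item[(T1)] Global sections identify quasi-coherent $\cO$-modules with $\TMF$-modules,
compatibly with tensor products \cite{MM}. Every invertible module is a suspension of
the unit \cite{MS}.
\item[(T2)] The edge map $\pi_*\TMF\to\MF_{*/2}$ is a rational isomorphism, and its
kernel is the torsion subgroup. At the prime $3$, its image has as a basis the monomials
$E_4^aE_6^b\Delta^c$ with $a\geq0$, $b\in\{0,1\}$, $a+b>0$, together with the elements
$\frac{3}{\gcd(3,c)}\Delta^c$. Here $c\in\Z$.
\item[(T3)] There is no $p$-torsion in $\pi_*\TMF$ for $p\geq5$. The $3$-primary torsion
is $\Z/3$ in degrees $3,10,13,20,27,30,37,40$ modulo $72$, and zero otherwise.
\item[(T4)] In degrees divisible by $16$, the $2$-primary torsion is $\Z/2$ in degrees
$32,80,128$ modulo $192$, and zero otherwise. Multiplication by the torsion class
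$\bar\kappa\in\pi_{20}\TMF$ is injective on these groups. There is no $2$-torsion in
degree $4$, or in degrees $-4$ modulo $96$.
\item[(T5)] $H^2(\cM,\omega^{-1})=0$. In the descent spectral sequence, $d_3\Delta=0$,
and $d_5(\Delta^k)=0$ if and only if $12\mid k$.
\item[(T6)] Let $Y$ be a $3$-local spectrum with one cell in each of the dimensions
$0,4,8$, such that $P^1P^1$ is nonzero on its mod $3$ cohomology. Then
$\TMF\wedge Y\simeq\TMF_1(2)_{(3)}$, which has torsion-free homotopy groups
\cite{Beh,Mat}.
\end{itemize}
For (T2)--(T5), see \cite{Bau} and \cite[Ch.~9, 13]{BR}. In the notation of \cite{BR},
the generators in (T4) are $\epsilon_1$, $\bar\kappa^4$, $\epsilon_5$, and their
$\bar\kappa$-multiples are nonzero classes in degrees $52$, $100$, $148$.
Notice that $\pi_0\TMF$ is a subring of $\Z[j]$, so its only units are $\pm1$.

\subsection{The Classes $\theta_L$}

{\bf Line bundles associated with bilinear forms.}
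Let $E$ be the universal oriented elliptic curve over $(\cM,\cO)$.~\cite{Lur}
It is a flat strict abelian group object. So a free abelian group $L$ of rank $n$ defines
$A_L=E\otimes L\cong E^n$, functorially in $L$. We write $p$ for all projections to $\cM$
and $e$ for all zero sections. Direct images of sheaves of spectra are derived.

Let $I$ be the fiber of $\cO_E\to e_*\cO$. It is a line bundle, and $\pi_0I$ is the ideal
of the zero section. The orientation identifies the formal completion of $E$ along $e$
with $\operatorname{Spf}\cO^{\C P^\infty}$, and $e^*I$ with $\Sigma^{-2}\cO$. Hence
\[
\cN=\Sigma^{-2}I^{-1}
\]
is trivial along $e$. By Riemann--Roch, the unit map $\cO\to p_*I^{-1}$ is an equivalence.
The cofiber sequence $\cO_E\to I^{-1}\to e_*\Sigma^2\cO$ then shows that the cofiber of the
unit $\cO\to p_*\cO_E$ is $\Sigma\cO$, as in \cite{GM}. This cofiber is also $p_*I$. Thus
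\begin{equation}\label{rank1}
p_*I\simeq\Sigma\cO,\qquad p_*\cN\simeq\Sigma^{-2}\cO,\qquad p_*\cN^{-1}\simeq\Sigma^3\cO .
\end{equation}

For $S\subset\{1,2,3\}$, let $m_S:E^3\to E$ be the sum of the coordinates in $S$.

\begin{lemma}\label{cube}
The line bundle $\cC=\bigotimes_S(m_S^*\cN)^{(-1)^{|S|}}$ on $E^3$ is trivial.
\end{lemma}

\begin{proof} See the appendix. \end{proof}

{\it Remark.} This is closely related to the equivariant sigma orientation for tori,
for which see \cite{LY}.

\begin{prop}\label{bundles}
There is a unique way, up to equivalence, to assign a line bundle $\cL_b$ on $A_L$ to each
integral symmetric bilinear form $b$ on each $L$, such that
\[
\cL_{b+b'}\simeq\cL_b\otimes\cL_{b'},\qquad
\cL_{\varphi^*b}\simeq\varphi^*\cL_b,\qquad
\cL_{\langle1\rangle}\simeq\cN .
\]
Here $\varphi:L'\to L$ is any homomorphism.
\end{prop}

\begin{proof}
For $\ell\in\operatorname{Hom}(L,\Z)$, let $f(\ell)$ be the class of $\ell^*\cN$ in
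$\operatorname{Pic}(A_L)$, written additively. We have $f(0)=0$ and $f(-\ell)=f(\ell)$.
By lemma \ref{cube}, $B(\ell,\ell')=f(\ell+\ell')-f(\ell)-f(\ell')$ is bilinear. Hence
$B(\ell,\ell)=-B(\ell,-\ell)=2f(\ell)$. Choose coordinates $\ell_1,\dots,\ell_n$ on $L$ and set
\[
[\cL_b]=\sum_ib_{ii}f(\ell_i)+\sum_{i<k}b_{ik}B(\ell_i,\ell_k).
\]
This is additive in $b$ and equals $f(\ell)$ when $b=\ell\otimes\ell$. The forms
$\ell\otimes\ell$ generate the group of symmetric forms, which gives uniqueness and naturality.
\end{proof}

For a lattice $(L,b)$ we write $\cL_L$ for $\cL_b$. It is trivial along $e$, and the homotopy
class of a trivialization is unique up to sign. We fix one, and choose all equivalences in
proposition \ref{bundles} to respect these choices. Restriction to $e$ then defines a map
\[
r:\Gamma(A_L,\cL_L)\longrightarrow\TMF .
\]

\vspace{0.1in}\noindent
{\bf Unimodular lattices.}
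If $L$ is positive definite, $\pi_0\cL_L$ is ample on each fiber of $p$. Its higher direct
images vanish, and its direct image is a vector bundle of rank $\det L$ whose formation
commutes with base change.~\cite{Mum}

\begin{lemma}\label{free}
If $L$ is positive definite and unimodular of rank $n$, then $p_*\cL_L\simeq\Sigma^{-2n}\cO$.
\end{lemma}

\begin{proof}
By the classification of indefinite unimodular lattices,
$L\oplus\langle1\rangle\oplus\langle-1\rangle$ is isometric to
$\langle1\rangle^{n+1}\oplus\langle-1\rangle$. The K\"unneth formula and (\ref{rank1}) give
$\Sigma p_*\cL_L\simeq\Sigma^{1-2n}\cO$.
\end{proof}

\begin{defn}
Let $L$ be positive definite, even and unimodular of rank $n$. Let
$s_L\in\pi_{-2n}\Gamma(A_L,\cL_L)$ be a free generator. It is unique up to a sign, which
will be fixed in proposition \ref{char}. The \emph{topological theta series} of $L$ is
\[
\theta_L=r(s_L)\in\pi_{-2n}\TMF .
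\]
\end{defn}

\subsection{Characters}

Consider the curve $\C/2\pi i(\Z+\tau\Z)$ with coordinate $z$, and trivialize $\omega$ by $dz$.
Put $q=e^{2\pi i\tau}$, $x=e^z$ and
\[
\Phi(z)=(x^{1/2}-x^{-1/2})\prod_{m\geq1}\frac{(1-q^mx)(1-q^mx^{-1})}{(1-q^m)^2}.
\]
Local sections of $\pi_0\cN$ are functions with at most a simple pole at the origin.
Multiplication by $\Phi$ trivializes the pullback of $\pi_0\cN$ to $\C$. Since
$\Phi(z)=z+O(z^3)$, this agrees with the trivialization along $e$.

Let $L$ be an even lattice. Writing its form as a signed sum of forms $\ell\otimes\ell$,
we obtain a trivialization of the pullback of $\pi_0\cL_L$ to $L\otimes\C$. Sections become
holomorphic functions satisfying
\begin{equation}\label{elliptic}
\phi(z+2\pi i\lambda)=\phi(z),\qquad
\phi(z+2\pi i\tau\lambda)=q^{-(\lambda,\lambda)/2}e^{-(\lambda,z)}\phi(z)
\qquad(\lambda\in L).
\end{equation}
The trivializations from two different sums differ by a holomorphic function on a compact
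torus, equal to $1$ at the origin, so they agree.
Thus each $s\in\pi_{2k}\Gamma(A_L,\cL_L)$ has a \emph{character} $\ch(s)(\tau,z)$, a
Jacobi form of weight $k$. Characters are compatible with products and pullbacks, and
$\ch(s)(\tau,0)$ is the modular form of $r(s)$.

Characters are also integral. On the formal group of the Tate curve over $\Z((q))$, the
series $x^{1/2}\Phi$ is $x-1$ times a unit. Since $L$ is even, the factors $x^{\pm1/2}$
combine into integral powers. So, if $x_1,\dots,x_n$ are the exponentials of coordinates
on $L$, the Taylor series of $\ch(s)$ at the origin lies in
\begin{equation}\label{integral}
\Z((q))[[x_1-1,\dots,x_n-1]].
\end{equation}

Let $\Theta_L(\tau,z)=\sum_{\lambda\in L}q^{(\lambda,\lambda)/2}e^{(\lambda,z)}$. At $z=0$,
the next statement is the identification expected in \cite{GKMP}. We need it for all $z$.

\begin{prop}\label{char}
For one choice of the sign of $s_L$, we have $\ch(s_L)=\Theta_L(\tau,z)/\Delta^{n/8}$.
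\end{prop}

\begin{proof}
For each $\tau$, the solutions of (\ref{elliptic}) form a line spanned by
$\Theta_L(\tau,\cdot)$. The section underlying $s_L$ is nonzero on every geometric fiber.
Hence $\ch(s_L)=h(\tau)\Theta_L(\tau,z)/\Delta^{n/8}$, with $h$ holomorphic and nowhere zero.
Both Jacobi forms have weight $-n$ and the same index, so $h$ is $SL_2(\Z)$-invariant.
Both Taylor series lie in (\ref{integral}), so $h$ is meromorphic at the cusp with
rational coefficients. Therefore $h$ is a rational constant.

No prime divides either Taylor series. For the theta function this is clear, because
$\Theta_L=1+O(q)$. For $s_L$, it holds because a nonzero section on the $n$-th power of
the Tate curve in positive characteristic has a nonzero Taylor series. Hence $h=\pm1$.
\end{proof}

We choose this sign from now on. The K\"unneth formula then gives
$\theta_{L\oplus L'}=\theta_L\theta_{L'}$.

\section{RELATIONS AMONG TOPOLOGICAL THETA SERIES}

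\subsection{The Invariant $\rho$}

\begin{defn}
Let $L$ be a positive definite even unimodular lattice of rank $n\equiv16\pmod{72}$.
The form on $L/3L$ is nondegenerate, so there is $v\in L$ with $(v,v)\equiv1\pmod3$.
Let $L_v$ be the kernel of $(\cdot,v):L\to\Z/3$, and define
\[
\rho(L)=\CT\big(\Theta_{L_v}/\Delta^{(n+8)/24}\big)\in\Z/9 .
\]
\end{defn}

\begin{thm}\label{main}
The residue $\rho(L)$ does not depend on $v$. For positive definite even unimodular
lattices $L_i$ of rank $n$ and integers $c_i$, we have $\sum c_i\theta_{L_i}=0$ if and
only if $\sum c_i\Theta_{L_i}=0$ and, in case $n\equiv16\pmod{72}$, also
$\sum c_i\rho(L_i)=0$.
\end{thm}

\begin{thm}\label{sharp}
For every $n\equiv16\pmod{72}$, some integral combination of the classes $\theta_L$ of
rank $n$ has order $3$. For $n=16$, the class
$\theta_{D_{16}^+}-\theta_{E_8\oplus E_8}$ generates the torsion subgroup $\Z/3$ of
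$\pi_{-32}\TMF$.
\end{thm}

The proofs are given in \S2.4, after one result at each of the primes $2$ and $3$.

\subsection{The Prime $2$}

In this section everything is localized at $2$.

\begin{prop}\label{two}
For every positive definite even unimodular lattice $L\neq0$, we have $\bar\kappa\,\theta_L=0$.
\end{prop}

\begin{proof}
Let $n$ be the rank of $L$ and $K=E_8^{\oplus n/8}$. The lattices $K$ and $L$ lie in the same
genus. By weak approximation, they are isometric over $\Z_{(2)}$.~\cite[\S\S101--102]{OM}
Hence some lattice $M$ embeds isometrically, with odd index, in both. We obtain maps
\[
A_K\xleftarrow{\ \varphi\ }A_M\xrightarrow{\ \psi\ }A_L,\qquad
\varphi^*\cL_K\simeq\cL_M\simeq\psi^*\cL_L .
\]
Let $Q$ be the cofiber of $\varphi^*:p_*\cL_K\to p_*\cL_M$. We claim that
$\pi_*\Gamma(\cM,Q)$ is torsion-free.

On underlying abelian schemes, $\varphi$ is an \'etale isogeny whose kernel $G$ has odd
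order. The homotopy sheaves of $p_*\cL_M$ are vector bundles in even degrees. The group $G$
acts on them, and the invariants are the homotopy sheaves of $p_*\cL_K$.
A quasi-coherent sheaf with a $G$-action is the direct image of a quasi-coherent sheaf
on the Cartier dual $G^\vee$, which is finite \'etale over $\cM$. The invariants form the
summand supported on the zero section. So the homotopy sheaves of $Q$ are vector bundles
pushed forward from the complement $U$ of the zero section in $G^\vee$.

The automorphism $-1$ of an elliptic curve acts on $G^\vee$ by inversion, so it fixes no
point of $U$. It is the only automorphism of order $2$. Hence the stabilizers of the stack
$U$ have odd order, and $U$ is tame over $\Z_{(2)}$. Its coarse space is finite over the
$j$-line, hence affine. Therefore quasi-coherent sheaves on $U$ have no higher cohomology.
The descent spectral sequence gives $\pi_*\Gamma(\cM,Q)=H^0(\cM,\pi_*Q)$, proving the claim.

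The class $\bar\kappa\,\psi^*s_L$ is torsion, so it maps to zero in $\pi_*\Gamma(\cM,Q)$.
By lemma \ref{free},
\[
\bar\kappa\,\psi^*s_L=y\,\varphi^*s_K\qquad\text{for some }y\in\pi_{20}\TMF .
\]
Taking characters shows that the modular form of $y$ vanishes, so $y$ is torsion.
Applying $r$ gives $\bar\kappa\,\theta_L=y\,\theta_{E_8}^{n/8}$. Finally, $y\,\theta_{E_8}$ is
a torsion element of $\pi_4\TMF$, so it is zero by (T4).
\end{proof}

\subsection{The Prime $3$}

In this section everything is localized at $3$. Fix $n\equiv16\pmod{72}$ and an even
positive integer $N\equiv1\pmod3$. Put
\[
d=-2n\equiv40\pmod{72},\qquad u=(n-4)/12\equiv1\pmod3 .
\]

\vspace{0.1in}\noindent
{\bf Sections to fourth order.}
Let $F$ be the spectrum of global sections of the cofiber of $\cN^N\otimes I^5\to\cN^N$.
Restriction to $e$ still defines $r:F\to\TMF$. The orientation identifies the completion
of $I^k$ with the $\cO$-cochains of the Thom spectrum $\C P_k^\infty$. Therefore
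\[
F\simeq\TMF^{X},\qquad X=\Sigma^{2N}\C P_{-N}^{4-N},
\]
and the filtration by powers of $I$ is the cell filtration. The spectrum $X$ has one cell
in each of the dimensions $0,2,4,6,8$, and $r$ is restriction to the bottom cell.
Complex conjugation splits $X$ as $Y\vee Y'$, where $Y$ has the cells of dimensions $0,4,8$
and $Y'$ those of dimensions $2,6$.

A class $t\in\pi_{2k}F$ has a character $\ch(t)$, defined modulo $z^5$. If $t$ comes from
the quotient of $X$ by the cells below dimension $2i$, then $\ch(t)=O(z^i)$, and the
coefficient of $z^i$ is the modular form of its value on the $2i$-cell.

\begin{lemma}\label{inj}
The character is injective on $\pi_dF$.
\end{lemma}

\begin{proof}
It is rationally injective, so it suffices to show that $\pi_dF$ is torsion-free.
By (T2) and (T3), $\pi_{d+2}\TMF=\pi_{d+6}\TMF=0$, so $Y'$ contributes nothing.
In the cohomology of a stunted projective space we have $P^1c^i=ic^{i+2}$, where $c$ is
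the first Chern class. Both $-N$ and $2-N$ are prime to $3$, so $P^1P^1\neq0$ on $Y$.
The same holds for the dual of $Y$, and (T6) applies.
\end{proof}

The Taylor coefficients of $\Phi(z)e^{-E_2z^2/24}$ are modular forms. Hence, for
$t\in\pi_{2k}F$, the coefficient of $z^i$ in $\ch(t)e^{-NE_2z^2/24}$ is modular of weight $k+i$.
Suppose that $k$ is even and that $\ch(t)$ vanishes at $z=0$. There are no forms of odd
weight, so
\[
\ch(t)=az^2+bz^4,
\]
where $a$ is modular of weight $k+2$, and $24b-NE_2a$ is modular of weight $k+4$.
In terms of $(x-1)^2/x=z^2+z^4/12+\cdots$, the integrality (\ref{integral}) says that
\begin{equation}\label{ab}
a,\quad b-a/12\ \in\ \Z_{(3)}((q)).
\end{equation}

\begin{prop}\label{three}
Let $t\in\pi_dF$ have character $az^2+bz^4$, and put
\[
\mu(t)=\CT\big(\Delta^u(24b-4a)\big)\in\Z_{(3)} .
\]
Then $r(t)=0$ if and only if $\mu(t)\equiv0\pmod9$.
\end{prop}

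{\it Remark.} The `only if' part for $a=0$ uses the method of \cite{Zha}; see also \cite{LY}.
One lifts a class cell by cell and then tests the leading coefficient against (T2).

\begin{proof}
A weakly holomorphic form of weight $2$ has constant term zero. Since
$E_4\equiv E_6\equiv1\pmod3$, applying this to $j^mE_6/E_4$ gives
\begin{equation}\label{jm}
\CT(j^m)\equiv0\pmod3\qquad(m\geq1).
\end{equation}

First suppose $a=0$. Then $b$ is an integral modular form of weight $-12u$. We claim that
$r(t)=0$ if and only if $b$ comes from $\pi_{d+8}\TMF$.
If $r(t)=0$, then $t$ comes from $Y/S^0$. Its value on the $4$-cell has vanishing modular
form, so is zero by (T3). Thus $t$ comes from the top cell, and $b$ lifts.
Conversely, a lift of $b$ placed on the top cell gives a class with the same character
as $t$. This class equals $t$ by lemma \ref{inj}, so $r(t)=0$.

Now $\Delta^ub$ is a polynomial in $j$, and $u$ is prime to $3$. By (T2), $b$ lifts exactly
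when the coefficient of $j^0$ is divisible by $3$. By (\ref{jm}), this means
$\CT(\Delta^ub)\equiv0\pmod3$, that is, $\mu(t)\equiv0\pmod9$. This settles the case $a=0$.

For general $t$, it now suffices to find $t'\in\pi_dF$ with character $az^2+b'z^4$ such that
$r(t')=0$ and $\mu(t')\equiv0\pmod9$. Indeed, the first case then applies to $t-t'$.

The form $A=\Delta^ua$ has weight $-2$, so
\[
A=\frac{E_4E_6}{\Delta}\,f(j),\qquad f\in\Z_{(3)}[j].
\]
By (T2), $a/E_4$ lifts to $\pi_{d-4}\TMF$. Place a lift on the $4$-cell of $Y/S^0$. It extends
over the $8$-cell, because $\pi_{d-1}\TMF=0$ by (T2) and (T3). This gives a class in
$\pi_{d-8}F$ killed by $r$. Let $t'$ be its product with a lift of $E_4$. Then $r(t')=0$,
and $\ch(t')=az^2+b'z^4$.

It remains to compute $\mu(t')$. The modular function
\[
h=\Delta^u(24b'-NE_2a)
\]
is divisible by $E_4$, so it is a polynomial in $j$ divisible by $j$. By (\ref{ab}) it is
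integral, and
\[
h\equiv(2-N)A\equiv A\equiv jf(j)\pmod3 .
\]
So $h-jf(j)\in3j\,\Z_{(3)}[j]$, and (\ref{jm}) gives $\CT(h)\equiv\CT(jf(j))\pmod9$.

Let $S=\sum_{m\geq1}\sigma_1(m)q^m$. Since $\sigma_3(m)\equiv\sigma_1(m)\pmod3$, we have
\[
E_2\equiv1+3S,\qquad E_4\equiv1+6S,\qquad E_6\equiv1\pmod9 .
\]
It follows that $jf(j)\equiv AE_4^2$ and $E_4^2+NE_2-4\equiv(N-3)E_4$ modulo $9$. Therefore
\[
\mu(t')=\CT\big(h+(NE_2-4)A\big)\equiv(N-3)\CT(AE_4)\pmod9 .
\]
The right hand side is zero, because $AE_4$ has weight $2$.
\end{proof}

\subsection{Proofs of the Theorems}

\begin{proof}[Proof of theorem \ref{main}]
Put $\xi=\sum c_i\theta_{L_i}$. By proposition \ref{char} and (T2), $\xi$ is torsion if and only
if $\sum c_i\Theta_{L_i}=0$. Assume that this holds.

The degree $-2n$ is divisible by $16$. By proposition \ref{two} and (T4), $\xi$ vanishes at the
prime $2$. By (T3) it vanishes at all primes $p\geq5$. It also vanishes at $3$ unless
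$-2n\equiv40\pmod{72}$. Since $8\mid n$, the remaining case is $n\equiv16\pmod{72}$.

In this case, choose any classes $\bar v_i\in L_i/3L_i$ of norm $1$, and use them to define
$\rho(L_i)$. We first find representatives of a common norm. By Hensel's lemma, $\bar v_i$
lifts to a $\Z_3$-point of the quadric $(v,v)=1$. This quadric has a rational point by the
Hasse--Minkowski theorem, so its rational points are $3$-adically dense. Thus $\bar v_i$ lifts
to a vector of norm $1$ in $L_i\otimes\Z_{(3)}$. Multiply these vectors by a common
denominator $D$ prime to $3$. We obtain $v_i\in L_i$ with
\[
v_i\equiv\pm\bar v_i\pmod{3L_i},\qquad (v_i,v_i)=N:=D^2\equiv1\pmod3 .
\]
The signs do not affect the sublattices $(L_i)_{v_i}$.

Each $v_i$ defines a map $E\to A_{L_i}$ with $v_i^*\cL_{L_i}\simeq\cN^N$. Let $t\in\pi_{-2n}F$ be
the image of $\sum c_i\,v_i^*s_{L_i}$. Then $r(t)$ is the localization of $\xi$ at $3$, and
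\[
\ch(t)\equiv\Delta^{-n/8}\sum c_i\Theta_{L_i}(\tau,zv_i)\pmod{z^5}.
\]
We have $u-n/8=-(n+8)/24$. Adding $\sum c_i\Theta_{L_i}=0$ to complete a square gives
\[
\mu(t)=\CT\Big(\Delta^{-(n+8)/24}\sum_ic_i\sum_{\lambda\in L_i}
\big((\lambda,v_i)^2-1\big)^2q^{(\lambda,\lambda)/2}\Big).
\]
Modulo $9$, the integer $(m^2-1)^2$ is $1$ if $3\mid m$ and $0$ otherwise. Hence
$\mu(t)\equiv\sum c_i\rho(L_i)\pmod9$, and the criterion follows from proposition \ref{three}.

The classes $\bar v_i$ were arbitrary. Applying the criterion to $\theta_L-\theta_L=0$, with two
different choices, shows that $\rho(L)$ is independent of the choice.
\end{proof}

\begin{proof}[Proof of theorem \ref{sharp}]
Realize $D_{8a}^+$ in $\mathbb{R}^{8a}$ in the usual way, so that $D_8^+=E_8$. In an orthogonal sum
of such lattices, let $v=(2,0,\dots,0)$ in the first summand. It has norm $4$.

Let $n=16$. The inner product of $v$ with a root is $0$, $\pm1$ or $\pm2$. The numbers of roots
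of each kind are as follows:
\[
\begin{array}{c|ccc}
 & 0 & \pm1 & \pm2\\ \hline
E_8\oplus E_8 & 324 & 128 & 28\\
D_{16}^+ & 420 & 0 & 60
\end{array}
\]
Since $1/\Delta=q^{-1}+24+\cdots$, we get $\rho(E_8\oplus E_8)=6$ and $\rho(D_{16}^+)=3$.
Both theta series equal $E_4^2$. By theorem \ref{main}, the difference of the two classes is a
nonzero torsion element. The torsion subgroup of $\pi_{-32}\TMF$ is $\Z/3$ by (T3) and (T4).

For the other ranks we need the function
\[
\delta(z)=\Theta_{D_{16}^+}(\tau,zv)-\Theta_{E_8\oplus E_8}(\tau,zv).
\]
It is even in $z$ and vanishes at $0$. Its coefficient of $z^2$ is a cusp form of weight $10$,
hence zero. Its coefficient of $z^4$ is then a cusp form of weight $12$. By the table, this
form begins with $\frac{1}{24}(960-576)q$. Thus
\begin{equation}\label{delta}
\delta(z)=16\Delta z^4+O(z^6).
\end{equation}

Let $\vartheta_2,\vartheta_3,\vartheta_4$ be the even Jacobi theta functions. Put
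$y_i=\vartheta_i(0)^8$ and $w_i=\vartheta_i(2z)/\vartheta_i(0)$. Then
\[
\Theta_{D_{8a}^+}(\tau,zv)=\tfrac12\sum_iw_iy_i^a,\qquad y_2y_3y_4=256\Delta .
\]
Write $[a,b,\dots]$ for $D_{8a}^+\oplus D_{8b}^+\oplus\cdots$. For positive integers $a,b,c$, consider
the formal combination
\[
R(a,b,c)=2[a,b,c]-[a+b,c]-[a+c,b]-[a,b+c]+[a+b+c].
\]
By inclusion and exclusion, its theta function along $v$ is
$\frac14\sum w_iy_i^ay_l^by_m^c$, summed over the six orderings $(i,l,m)$ of $\{2,3,4\}$.
With the same range of summation, $\delta=\frac18\sum w_i(y_i^2-2y_iy_l)$.

Now let $n=16+24k$, where $k$ is a positive multiple of $3$. The combination
\[
R(k+2,k,k)-2R(k+1,k+1,k)
\]
consists of lattices of rank $n$, and its theta function along $v$ is $2(256\Delta)^k\delta(z)$.
Let $\xi$ be the corresponding combination of topological theta series, and form
$t\in\pi_{-2n}F$ as in the previous proof, with $N=4$. By (\ref{delta}), $\xi$ is torsion and
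\[
\mu(t)=24\cdot32\cdot256^k\not\equiv0\pmod9 .
\]
So $\xi\neq0$ by proposition \ref{three}. It vanishes at $2$ by proposition \ref{two} and (T4),
and so has order $3$ by (T3).
\end{proof}

{\it Remark.} For $n>16$, the element of order $3$ found above involves several lattices.
We do not know whether it is the difference of the classes of two isospectral lattices.

\appendix
\titleformat{\section}[block]{\large\sffamily\filcenter\bfseries}{Appendix:}{.5em}{}
\section{Proof of Lemma \ref{cube}}

By the classical theorem of the cube, $\pi_0\cC$ has a generating section $g$. It is unique
up to sign, since the ring of functions on the underlying stack of $E^3$ is $\Z[j]$. We must
lift $g$ to a section of $\cC$.

Let $J=I\boxtimes I\boxtimes I$, and let $\cC_\partial$ be the cofiber of $\cC\otimes J\to\cC$.
It is the limit of the restrictions of $\cC$ to the coordinate subgroups $E^S$,
$S\subsetneq\{1,2,3\}$. The bundle $\cC$ is trivial on each of them, because its factors cancel
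in pairs. The cube of Picard spectra $S\mapsto\operatorname{pic}(E^S)$ is split by the coordinate
projections. Hence the class of $\cC$ comes from the total fiber of this cube, and the
trivializations can be chosen compatibly. They give a generating section $g_\partial$ of
$\cC_\partial$. Any lift of $g_\partial$ to $\cC$ has underlying section $\pm g$, as one sees by
restricting to $e$. The obstruction to lifting is a class
\[
o\in\pi_{-1}\Gamma(\cM,P),\qquad P=p_*(\cC\otimes J).
\]
We show that $o$ is torsion, and then that this group is torsion-free.

The sheaf $\pi_{2i}(\cC\otimes J)$ has only one nonzero higher direct image, namely
$R^3p_*\cong\omega^{i-3}$, and its direct image is zero. So
\[
H^s\big(E^3,\pi_{2i}(\cC\otimes J)\big)\cong H^{s-3}(\cM,\omega^{i-3}),
\]
and the descent spectral sequence of $\cC\otimes J$ is that of $P$, with filtration shifted by
$3$. Moreover, $P$ is invertible, with the same homotopy sheaves as $p_*J\simeq\Sigma^3\cO$.
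Since $\omega$ has order $12$, (T1) gives $P\simeq\Sigma^{3+24k}\cO$ for some $k$.

Let $\bar o\in H^0(\cM,\omega^{-2})$ be the image of $o$ under the edge map. The map
$J\to\cO_{E^3}$ induces an isomorphism on $R^3p_*$ of each homotopy sheaf. So, over an affine
\'etale open of $\cM$, the section $\bar o$ is $\pm g^{-1}d_3(g)\in R^3p_*\pi_2\cO_{E^3}$.
The element $g^{-1}d_3(g)$ depends only on the equivalence class of $\cC$, and is natural under
pullback. Inversion on $E^3$ preserves the class of $\cC$ and acts by $-1$ on
$R^3p_*\pi_2\cO_{E^3}$. Thus $\bar o=-\bar o$, so $\bar o=0$. By (T2), $o$ is torsion.

The sequence $\cC\otimes J\to\cC\to\cC_\partial$ is short exact on homotopy sheaves, so it remains
a fiber sequence after the truncation $\tau_{\leq4}$. The only groups contributing to
$\pi_{-1}\Gamma(\tau_{\leq4}(\cC\otimes J))$ are $H^0(\cM,\omega^{-2})$ and $H^2(\cM,\omega^{-1})$.
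The class $o$ vanishes in the first, and the second is zero by (T5). Hence $g$ lifts to
$\tau_{\leq4}\cC$. In other words, $d_3(g)=0$ and $d_5(g)=0$.

Let $\iota\in H^3(E^3,\pi_6J)$ detect the generator of $p_*J\simeq\Sigma^3\cO$. By the Leibniz rule,
$g\iota$ is a cycle for $d_3$ and $d_5$. It generates the sheaf $\pi_3P$, so it corresponds to
$\pm\Delta^{-k}$ under $P\simeq\Sigma^{3+24k}\cO$. By (T5), $12\mid k$. Therefore $o$ lies in
$\pi_{-4-24k}\TMF$, in a degree congruent to $-4$ modulo $288$. This group is torsion-free by
(T3) and (T4), so $o=0$. \qed

{\footnotesize
\begin{thebibliography}{GKMP25}

\bibitem[Bau08]{Bau}
T.~Bauer, \emph{Computation of the homotopy of the spectrum tmf},
Geom. Topol. Monogr., 13:11--40, 2008.

\bibitem[Beh06]{Beh}
M.~Behrens, \emph{A modular description of the $K(2)$-local sphere at the prime 3},
Topology, 45:343--402, 2006.

\bibitem[Bor95]{Bor}
R.~Borcherds, \emph{Automorphic forms on $O_{s+2,2}(\mathbb{R})$ and infinite products},
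Invent. Math., 120:161--213, 1995.

\bibitem[BR21]{BR}
R.~Bruner and J.~Rognes, \emph{The Adams spectral sequence for topological modular forms},
Math. Surveys Monogr. 253, Amer. Math. Soc., 2021.

\bibitem[GKMP25]{GKMP}
S.~Gukov, V.~Krushkal, L.~Meier and D.~Pei,
\emph{A new approach to $(3+1)$-dimensional TQFTs via topological modular forms},
arXiv:2509.12402.

\bibitem[GM23]{GM}
D.~Gepner and L.~Meier, \emph{On equivariant topological modular forms},
Compos. Math., 159:2638--2693, 2023.

\bibitem[Hop02]{Hop}
M.~Hopkins, \emph{Algebraic topology and modular forms},
Proceedings of the ICM (Beijing, 2002), Vol.~I, 291--317.

\bibitem[Lur18]{Lur}
J.~Lurie, \emph{Elliptic cohomology II: Orientations}, preprint, 2018.

\bibitem[LY24]{LY}
Y.-H.~Lin and M.~Yamashita,
\emph{Topological elliptic genera I: The mathematical foundation}, arXiv:2412.02298.

\bibitem[Mat16]{Mat}
A.~Mathew, \emph{The homology of tmf}, Homology Homotopy Appl., 18(2):1--29, 2016.

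\bibitem[Mil64]{Mil}
J.~Milnor, \emph{Eigenvalues of the Laplace operator on certain manifolds},
Proc. Nat. Acad. Sci. U.S.A., 51:542, 1964.

\bibitem[MM15]{MM}
A.~Mathew and L.~Meier, \emph{Affineness and chromatic homotopy theory},
J.~Topol., 8:476--528, 2015.

\bibitem[MS16]{MS}
A.~Mathew and V.~Stojanoska,
\emph{The Picard group of topological modular forms via descent theory},
Geom. Topol., 20:3133--3217, 2016.

\bibitem[Mum70]{Mum}
D.~Mumford, \emph{Abelian varieties}, Oxford Univ. Press, 1970.

\bibitem[O'M63]{OM}
O.~T.~O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.

\bibitem[ST11]{ST}
S.~Stolz and P.~Teichner, \emph{Supersymmetric field theories and generalized cohomology},
Proc. Sympos. Pure Math., 83:279--340, 2011.

\bibitem[TZ24]{TZ}
Y.~Tachikawa and H.~Y.~Zhang,
\emph{On a $\Z_3$-valued discrete topological term in 10d heterotic string theories},
arXiv:2403.08861.

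\bibitem[Zha26]{Zha}
H.~Y.~Zhang, \emph{From chiral fermionic CFTs to TMF torsions}, arXiv:2612.36352.

\end{thebibliography}
}
\end{document}
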